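\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\ad}{\overline{\textup{\textsf{d}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof that average degree forces dense minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendrey, Norin, Steiner and Turcotte proved that average degree at least $t$ forces a $t$-vertex minor with at least $\left(\sqrt2-1-\frac{24}{t}\right)\binom t2$ edges. We give a self-contained proof of about one page. It also removes the error term, and it needs only average degree at least $t-1$.
\end{abstract}

\maketitle

\section{Introduction}

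Graphs are finite and simple, and have at least one vertex. A \emph{minor} of a graph $G$ is any graph that arises from $G$ by deleting vertices, deleting edges and contracting edges, where parallel edges are merged after each contraction. We write $\ad(G)$ for the average degree of $G$.

Hadwiger's conjecture \cite{Had} asserts that chromatic number at least $t$ forces a $K_t$ minor. Counterexamples were announced in a recent preprint \cite{OAI}. One relaxation of the conjecture asks only for a $t$-vertex minor that has a large proportion of the $\binom t2$ possible edges. Norin and Seymour \cite{NS} studied this question for graphs of independence number two. Nguyen \cite{Ngu} showed that the proportion $1-\varepsilon$ can be reached when the chromatic number is at least a sufficiently large multiple of $t$, depending on $\varepsilon$.

A graph of chromatic number at least $t$ has a subgraph of average degree at least $t-1$, so one may ask what follows from the average degree alone. Work of Mader \cite{Mad67,Mad68} gives the proportion $\frac14$. Hendrey, Norin, Steiner and Turcotte showed that the answer is asymptotically at most $\frac34$, and proved the following lower bound as their main theorem.

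\begin{thm}[{\cite[Theorem 1.1]{HNST}}]\label{thm:old}
For every positive integer $t$, every graph $G$ with $\ad(G)\geq t$ has a $t$-vertex minor with at least $\left(\sqrt2-1-\frac{24}{t}\right)\binom t2$ edges.
\end{thm}

We know of no later improvement or simplification; see \cite{WY} for a recent account of related results. In Section~\ref{sec:lower} we give a short proof of the following statement, which implies Theorem~\ref{thm:old} for every $t$.

\begin{restatable}{thm}{mainthm}\label{thm:main}
For every positive integer $t$, every graph $G$ with $\ad(G)\geq t-1$ has a $t$-vertex minor with at least $(\sqrt2-1)\binom t2$ edges.
\end{restatable}

Two ideas come from \cite{HNST}: taking unions of closed neighbourhoods in a minimal minor, and completing such a union to $t$ vertices by sampling from one more neighbourhood. The main obstacle there is that every vertex outside the union may have large degree. To deal with it, the proof in \cite{HNST} bounds the order of the whole graph, considers sets whose size lies in a window around $t$, and balances five cases against each other.

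We remove this obstacle by minimizing over a larger class of minors, in which the number of edges is allowed to fall about $t^2/4$ short of what average degree $t-1$ requires. Edge bounds with such an additive term go back to Mader \cite{Mad68} and are a standard source of connectivity; see Thomason \cite{Tho}, and Thomason and Wales \cite[Section 1]{TW}. Our contribution is to use the additive term to produce a vertex of degree less than $t$ outside the union. One extremal choice then replaces the case analysis, and Lemmas 2.2, 2.3, 2.5 and 2.6 of \cite{HNST} (numbered as in the arXiv version) are no longer needed.

\subsection{Notation}
A graph $H$ has $\v(H)$ vertices and $\e(H)$ edges. For a vertex $u$, the set of its neighbours is $N(u)$, its degree is $\deg(u)=|N(u)|$, and $N[u]=N(u)\cup\{u\}$. The subgraph induced by a set $X\subseteq V(H)$ is $H[X]$.

\section{Lower bound}\label{sec:lower}

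Fix an integer $t\geq2$. Call a set $X$ of vertices of a graph \emph{rich} if every vertex of $X$ has at least $\frac t2$ neighbours in $X$. The empty set is rich, and so is any union of rich sets.

We begin with Mader's minimal minor argument, using an additive term chosen for our purpose.

\begin{lem}\label{lem:minor}
Every graph $G$ with $\ad(G)\geq t-1$ has a minor $H$ such that either
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{done} $\v(H)=t$ and $\e(H)\geq\frac12\binom t2$, or
\item\label{sparse} $\e(H)<\frac t2\left(\v(H)-\frac t2\right)$ and $N[u]$ is rich in $H$ for every $u\in V(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $f(n)=\frac{t-1}{2}\left(n-\frac t2\right)$. Among the minors $H$ of $G$ with $\v(H)\geq t$ and $\e(H)\geq f(\v(H))$, which include $G$ itself, choose one with $\v(H)+\e(H)$ minimum. Let $n=\v(H)$. If $n=t$ then \ref{done} holds, since $f(t)=\frac12\binom t2$. So assume that $n\geq t+1$.

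By minimality, deleting a vertex or contracting an edge of $H$ leaves fewer than $f(n-1)=f(n)-\frac{t-1}2$ edges. Each of these operations therefore loses more than $\frac{t-1}{2}$ edges, and hence at least $\frac t2$. Deleting $u$ loses $\deg(u)$ edges, and contracting an edge $uv$ loses $|N(v)\cap N[u]|$ edges. These are the numbers of neighbours that $u$ and $v$ have in $N[u]$, so $N[u]$ is rich.

Similarly, deleting an edge leaves fewer than $f(n)$ edges. As $n-\frac t2\geq2$, we obtain
\[
\e(H)<f(n)+1\leq f(n)+\tfrac12\left(n-\tfrac t2\right)=\tfrac t2\left(n-\tfrac t2\right).\qedhere
\]
\end{proof}

The second lemma is the sampling step. It is essentially a special case of \cite[Lemma 2.4]{HNST}, with a count that avoids any error term.

\begin{lem}\label{lem:sample}
If $X$ and $Y$ are rich sets in a graph $H$ and $|Y|\leq|X|\leq t<|X\cup Y|$, then $H$ has a $t$-vertex subgraph with at least $(\sqrt2-1)\binom t2$ edges.
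\end{lem}

\begin{proof}
If $|X|=t$, then $H[X]$ has at least $\frac{t^2}{4}$ edges, which suffices. Otherwise put $r=t-|X|$ and $a=|X|-1$, so that
\[
a+r=t-1\qquad\text{and}\qquad 1\leq r\leq|Y\setminus X|-1\leq a.
\]
Choose an $r$-element subset $R$ of $Y\setminus X$ uniformly at random, and let $Z=X\cup R$. Then $|Z|=t$.

Each of the $a+1$ vertices of $X$ has at least $\frac t2$ neighbours in $Z$. Each vertex $v\in Y\setminus X$ has at least $\frac t2$ neighbours in $Y$. Conditional on $v\in R$, such a neighbour lies in $Z$ with probability $1$ or $\frac{r-1}{|Y\setminus X|-1}$, and so with probability at least $\frac{r-1}{a}$. Summing the degrees in $H[Z]$ and using $|R|=r\leq a$ gives
\[
\mathbb E\big[\e(H[Z])\big]\geq\frac t4\left(a+1+\frac{r(r-1)}{a}\right)\geq\frac t4\left(a+\frac{r^2}{a}\right).
\]
By the inequality of arithmetic and geometric means,
\[
a+\frac{r^2}{a}=2a+\frac{(t-1)^2}{a}-2(t-1)\geq 2(\sqrt2-1)(t-1).
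\]
Hence some choice of $R$ gives $\e(H[Z])\geq(\sqrt2-1)\binom t2$.
\end{proof}

It remains to find the two sets. We recall the statement to be proved.

\mainthm*

\begin{proof}
The case $t=1$ is trivial, so let $t\geq2$ and take $H$ from Lemma~\ref{lem:minor}. Since $\frac12>\sqrt2-1$, we may assume that \ref{sparse} holds. Let $X$ be a largest rich set in $H$ subject to $|X|\leq t$. Some vertex $u\notin X$ has degree at most $t-1$, for otherwise
\[
2\e(H)\geq\tfrac t2|X|+t\big(\v(H)-|X|\big)\geq t\left(\v(H)-\tfrac t2\right),
\]
contrary to \ref{sparse}. The set $Y=N[u]$ is rich and has at most $t$ vertices, so $|Y|\leq|X|$ by the choice of $X$. The set $X\cup Y$ is rich and larger than $X$, so $|X\cup Y|>t$, again by the choice of $X$. Lemma~\ref{lem:sample} now gives the required minor.
\end{proof}

\section{Concluding remarks}

The hypothesis on $G$ was used only to show that the class of minors in Lemma~\ref{lem:minor} is non-empty. The conclusion of Theorem~\ref{thm:main} therefore holds for every graph $G$ with
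\[
\v(G)\geq t\qquad\text{and}\qquad \e(G)\geq\frac{t-1}{2}\,\v(G)-\frac12\binom t2 .
\]

We have not narrowed the asymptotic gap between $\sqrt2-1$ and $\frac34$. The constant $\sqrt2-1$ enters our argument only through the sampling in Lemma~\ref{lem:sample}, and every other outcome gives at least $\frac12\binom t2$ edges. It would be interesting to know whether contracting paths between $X$ and $Y$ leads to an equally short proof with the constant $\frac12$.

\begin{thebibliography}{99}

\bibitem{Had}
H.~Hadwiger.
\"Uber eine Klassifikation der Streckenkomplexe.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{HNST}
K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte.
Finding dense minors using average degree.
\emph{J. Graph Theory}, 108(1):205--223, 2025. arXiv:2307.01184.

\bibitem{Mad67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
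\emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{Mad68}
W.~Mader.
Homomorphies\"atze f\"ur Graphen.
\emph{Math. Ann.}, 178:154--168, 1968.

\bibitem{Ngu}
T.~H. Nguyen.
Linear-sized minors with given edge density.
arXiv:2206.14309, 2022.

\bibitem{NS}
S.~Norin and P.~Seymour.
Dense minors of graphs with independence number two.
arXiv:2206.00186, 2022.

\bibitem{OAI}
OpenAI.
A counterexample to Hadwiger's conjecture.
Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Tho}
A.~Thomason.
The extremal function for complete minors.
\emph{J. Combin. Theory Ser. B}, 81(2):318--338, 2001.

\bibitem{TW}
A.~Thomason and M.~Wales.
On the extremal function for graph minors.
\emph{J. Graph Theory}, 101:66--78, 2022. arXiv:1907.11626.

\bibitem{WY}
X.~Wang and D.~Yang.
Embedding dense minors via crux.
arXiv:2610.39957, 2026.

\end{thebibliography}

\end{document}
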